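# Chow rings of matroids are almost never G-quadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mastroeni and McCullough proved that the Chow ring of a matroid is Koszul, and asked whether it has a quadratic Gröbner basis in some system of coordinates. We show that the answer is no. In characteristic zero it fails for the uniform matroid $U_{5,10}$, for some graphic matroids, and for asymptotically almost all matroids. We also determine the order of growth of the degree required. Every Chow ring of a matroid of rank $r\ge3$ has a Gröbner basis of degree at most $\lceil r/2\rceil$, while large uniform matroids require degree at least $\lceil (r+2)/3\rceil$ in all coordinates. In particular, five is the least rank of a counterexample.

## 1. Introduction

Let $M$ be a loopless matroid of rank $r$ on $E=\{1,\dots,n\}$, and let $\Bbbk$ be a field. The *Chow ring* $A(M)$ is generated over $\Bbbk$ by elements $x_F$ of degree one, indexed by the nonempty flats. Its relations are
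$$x_Fx_G=0\quad(F,G\text{ incomparable}),\qquad \sum_{F\ni i}x_F=0\quad(i\in E).$$
We also consider the *augmented Chow ring* $A^+(M)$ of [BHMPW]. We use only that it is a standard graded algebra which vanishes above degree $r$ and has $A(M)$ as a graded quotient.

For a standard graded algebra $R$, consider all presentations $R=P/\mathfrak a$, where $P$ is a polynomial ring with variables of degree one, and all monomial orders on $P$. Let $\delta(R)$ be the least $D$ such that, for some such choice, $\mathfrak a$ has a Gröbner basis in degrees at most $D$. The algebra is *G-quadratic* if $\delta(R)\le2$. G-quadratic algebras are Koszul.

### Previous results

- Feichtner and Yuzvinsky [FY] gave a Gröbner basis of $A(M)$ for every $M$. Its degrees go up to $r$.
- Dotsenko [D] found a quadratic Gröbner basis for the cohomology of $\overline{\mathcal M}_{0,n}$, and conjectured that $A(M)$ is always Koszul.
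- Mastroeni and McCullough [MM] proved that $A(M)$ and $A^+(M)$ are Koszul. They observed that the generators $x_F$ do not give a quadratic Gröbner basis, and asked whether $A(M)$ is G-quadratic [MM, Question 6.7].
- Coron [C1] answered this positively when the lattice of flats is supersolvable. Rank three is covered by general results on Gorenstein algebras [CRV].

To my knowledge the question has remained open. The recent negative results [DFMR, BCLLM] concern a different ring, the toric ring of a matroid, in its given coordinates. The non-Koszul examples in [MM, CFL] use non-maximal building sets.

### New results

The *girth* of a matroid that has a circuit is the least size of a circuit.

**Theorem A.** *Let $\operatorname{char}\Bbbk=0$, and let $M$ have girth $g\ge6$. If $n+g\ge2r+6$, then $A(M)$ is not G-quadratic. If $n+g\ge2r+8$, then $A^+(M)$ is not G-quadratic.*

Thus $A(U_{r,n})$ is not G-quadratic for $r\ge5$ and $n\ge r+5$. For a graphic example, take the point–line incidence graph of the projective plane of order three. It has $(n,r,g)=(52,25,6)$, so neither ring is G-quadratic.

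**Theorem B.** *Let $\operatorname{char}\Bbbk=0$. The proportion of loopless matroids on $\{1,\dots,n\}$ for which $A(M)$ or $A^+(M)$ is G-quadratic tends to $0$ as $n\to\infty$.*

**Theorem C.**

1. *Over any field, $\delta(A(M))\le\max\{2,\lceil r/2\rceil\}$. In particular, $A(M)$ is G-quadratic whenever $r\le4$.*
2. *Let $\operatorname{char}\Bbbk=0$ and $r\ge5$. For all sufficiently large $n$, both $A(U_{r,n})$ and $A^+(U_{r,n})$ have $\delta\ge\lceil(r+2)/3\rceil$.*

So in characteristic zero the largest value of $\delta(A(M))$ in rank $r$ grows linearly in $r$. It equals $2,2,3,3$ for $r=3,4,5,6$. We do not determine it exactly for all $r$.

### Method

Our starting point is Coron's paper [C2]. It describes the normal monomials of Boolean Chow rings through minimal initial segments, and matches their factors with the descents of permutations. In Section 2 we extend the initial-segment description to all matroids, which proves Theorem C(1).

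Under Coron's bijection, the permutation $21\,43\,65\cdots$ gives the monomial $h_{12}h_{34}h_{56}\cdots$. Each of its quadratic divisors is detected on a flat of rank four, yet its degree is about $n/2$. We show that, in girth at least six, a monomial of this shape is forced in *every* coordinate system. This is impossible when its degree exceeds the top degree of the ring. For Gröbner bases of higher degree, a sunflower replaces the disjoint pairs.

## 2. An initial-segment Gröbner basis for every matroid

By [FY, Corollary 1], over any field $A(M)$ has the basis
$$x_{F_1}^{a_1}\cdots x_{F_t}^{a_t},\qquad \emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_t,\qquad 1\le a_i<\operatorname{rk}F_i-\operatorname{rk}F_{i-1}.\tag{1}$$
Hence $A(M)$ has top degree $r-1$, and $x_E^{r-1}\ne0$.

We use the simplicial generators $h_F=-\sum_{G\supseteq F}x_G$ of [Y, BES]. We have $h_F=0$ when $F$ is an atom, and the $h_F$ with $\operatorname{rk}F\ge2$ generate $A(M)$. If nonempty flats $F_1,\dots,F_t$ have join $H$, then
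$$\prod_{j=1}^t(h_{F_j}-h_H)=0.\tag{2}$$
Indeed, the $j$th factor involves only those $x_G$ with $G\supseteq F_j$ and $G\not\supseteq H$. A nonzero term of the product is supported on a chain. The largest member of that chain would contain every $F_j$, and hence $H$.

### The order and the relations

For a flat $F$ of rank $k$, let $b(F)=(b_1,\dots,b_k)$, where $b_j=\min(F\setminus\operatorname{cl}\{b_1,\dots,b_{j-1}\})$. The *initial segments* of $F$ are the flats $\operatorname{cl}\{b_1,\dots,b_j\}$ for $0\le j\le k$. Equivalently, they are the flats $\operatorname{cl}(F\cap\{1,\dots,i\})$ for $0\le i\le n$.

In the spirit of [D, C1], order the flats by the lexicographic order $\prec$ of the words $b(F)$, with a proper prefix coming first. The definitions give two facts.

- If $F\subseteq H$, then $F\preceq H$ exactly when $F$ is an initial segment of $H$. Indeed, at a first disagreement, $b(H)$ has the smaller letter.
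- If $J$ is an initial segment of $H$ and $J\subseteq H'\subseteq H$, then $J$ is an initial segment of $H'$.

Fix any monomial order on $\Bbbk[h_F:\operatorname{rk}F\ge2]$ that orders the variables by $\prec$. We keep the convention $h_F=0$ for atoms. Below, $\mathcal I$ denotes a set of flats of rank at least two that are contained in $H$ and are not initial segments of $H$, and $F$ denotes its join. Consider the following polynomials.

- **(G1)** $h_J(h_J-h_{J^-})$, where $\operatorname{rk}J\ge2$ and $J^-$ is the largest proper initial segment of $J$.
- **(G2)** $\prod_{I\in\mathcal I}(h_I-h_H)$, where $F=H\neq\emptyset$.
- **(G3)** $(h_J-h_{J'})\prod_{I\in\mathcal I}(h_I-h_H)$, where $F\vee J=F\vee J'=H$. Here $J$ is an initial segment of $H$ of rank at least two, and $J'$ is either an atom or a nonempty proper initial segment of $J$.

These vanish in $A(M)$. The first is (2) for $J^-$ and an atom, the second is an instance of (2), and the third is a difference of two instances. Their leading monomials are $h_J^2$, $\prod h_I$ and $h_J\prod h_I$ respectively.

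**Theorem 2.1.** *The polynomials (G1)–(G3) of degree at most $\max\{2,\lceil r/2\rceil\}$ form a Gröbner basis for $A(M)$.*

*Proof.* Call a monomial *reduced* if no leading monomial of (G1)–(G3) divides it. Reduced monomials are squarefree and span $A(M)$. We refer to the flats indexing the variables of a monomial as its *factors*.

*Step 1: removing one factor.* Let $m\neq1$ be reduced, and let $H$ be the join of its factors. Let $F$ be the join of those factors that are not initial segments of $H$. By (G2), $F\ne H$. So some factor is an initial segment of $H$; let $J$ be the largest. By (G3), $J$ is the smallest initial segment of $H$ with $F\vee J=H$. Taking $J'$ to be an atom in (G3) also shows that $H$ does not cover $F$.

Let $H'$ be the join of the factors of $m/h_J$. Then $H'=F\vee J^*$, where $J^*$ is the next largest factor that is an initial segment of $H$, or $\emptyset$ if there is none. It follows that $H'\ne H$, and that $J$ is the smallest initial segment of $H$ with $H'\vee J=H$. Thus the pair $(H',H)$ determines $J$.

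Suppose that $H$ covers $H'$. Then $H'\ne F$, so $J^*\not\subseteq F$. Now $J^*$ is an initial segment of $H'$. A larger factor of $m/h_J$ with this property would contain $J^*$ and would not be an initial segment of $H$. That would give $J^*\subseteq F$. Hence $J^*$ is the factor removed when we repeat the procedure on $m/h_J$.

Iterating, we write $m=h_{J_1}\cdots h_{J_d}$ with $J_d=J$, and put $H_k=J_1\vee\dots\vee J_k$. The chain $\emptyset=H_0\subsetneq\dots\subsetneq H_d$ determines $m$, and it has the following property.

> $(*)$ If $H_k$ covers $H_{k-1}$, then $k\ge2$, and $J_{k-1}\subsetneq J_k$ are both initial segments of $H_k$.

*Step 2: counting.* As in [Bj], label a cover $X\lessdot Y$ by $\min(Y\setminus X)$. For flats $K\subseteq L$, consider the flats $K\vee J$ with $J$ an initial segment of $L$. They form a saturated chain with increasing labels, which we call the *greedy chain* of $[K,L]$. It is the only saturated chain of $[K,L]$ with increasing labels. Indeed, $\min(L\setminus K)$ occurs as a label in every saturated chain, so it must come first, and induction applies.

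Refine $H_0\subsetneq\dots\subsetneq H_d$ by inserting the greedy chain of each step. If $H_k$ covers $H_{k-1}$, then by $(*)$ the flat $H_{k-1}=H_{k-2}\vee J_{k-1}$ lies on the greedy chain of $[H_{k-2},H_k]$. So the labels of the refined chain increase at $H_{k-1}$.

Divide the steps of the original chain into runs, each consisting of one step of rank at least two followed by covers. Suppose that the $i$th run has $a_i$ steps and goes from $F_{i-1}$ to $F_i$. Then $1\le a_i<\operatorname{rk}F_i-\operatorname{rk}F_{i-1}$. The refinement of this run has increasing labels, so its steps end at the top $a_i$ members of the greedy chain of $[F_{i-1},F_i]$.

Therefore $m\mapsto\prod x_{F_i}^{a_i}$ injects the reduced monomials into the basis (1). Since the reduced monomials span $A(M)$, they form a basis. So (G1)–(G3) form a Gröbner basis.

*Step 3: degrees.* Consider a minimal generator $m$ of the initial ideal that comes from (G2) or (G3). No member of $\mathcal I$ is contained in the join of the others, since it could then be omitted. Obtain $u$ from $m$ by removing any one variable in case (G2), and by removing $h_J$ in case (G3).

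Then $u$ is reduced, and the join of its factors is a proper subflat of $H$. No factor of $u$ contains another, so by $(*)$ every step of its chain has rank at least two. Hence $2\deg u\le r-1$, and $\deg m=\deg u+1\le\lceil r/2\rceil$. ∎

This proves Theorem C(1). It also shows that the relations (2) generate all relations among the $h_F$.

## 3. Intervals and first variables

From now on, $\operatorname{char}\Bbbk=0$.

For flats $K\subseteq L$, let $A[K,L]$ be the Chow ring of $(M|L)/K$, with generators $h_F$ for $K\subsetneq F\subseteq L$. Put $A[K,K]=\Bbbk$. Define
$$\rho_{K,L}(h_G)=\begin{cases}h_{G\vee K}&\text{if }G\subseteq L\text{ and }G\not\subseteq K,\\0&\text{otherwise.}\end{cases}$$
Call intervals $[K_1,L_1],\dots,[K_t,L_t]$ *stacked* if $L_i\subseteq K_{i+1}$ for all $i<t$. The following maps are well known; see [BHMPW, C1].

**Lemma 3.1.** *For stacked intervals there is a homomorphism $A(M)\to\bigotimes_iA[K_i,L_i]$ that sends each $y$ of degree one to $\sum_i1\otimes\dots\otimes\rho_{K_i,L_i}(y)\otimes\dots\otimes1$.*

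*Proof.* We may insert further intervals and afterwards project their tensor factors to $\Bbbk$. So assume that $K_1=\emptyset$, $L_i=K_{i+1}$ and $L_t=E$. Then $h_G$ is sent into the $i$th factor, where $i$ is least with $G\subseteq L_i$. It is sent to zero if $G$ is an atom.

In a relation (2), let $i$ be least with $H\subseteq L_i$. The factors with $F_j\not\subseteq K_i$ are sent to an instance of (2) in $A[K_i,L_i]$. ∎

In particular, $\rho_{K,L}$ is a surjective homomorphism. These maps are compatible with passing to subintervals. We say that a statement about $y$ holds *on $[K,L]$* if it holds for $\rho_{K,L}(y)$. "On $L$" means on $[\emptyset,L]$.

For a fixed $y$ of degree one, let $\nu(K,L)$ be the largest $j\ge0$ with $y^j\ne0$ on $[K,L]$. Lemma 3.1 and the binomial theorem give
$$\nu(K,L)\ge\nu(K,K')+\nu(K',L)\qquad(K\subseteq K'\subseteq L).\tag{3}$$

### Arbitrary coordinates

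We treat $A(M)$ and $A^+(M)$ together, through the following hypothesis.

> **Hypothesis $(H_D)$.** The finite-dimensional algebra $R=P/\mathfrak a$ has a graded surjection onto $A(M)$. For a fixed monomial order on $P$, the ideal $\mathfrak a$ has a Gröbner basis in degrees at most $D$.

A monomial of $P$ is *standard* if it is not in the initial ideal of $\mathfrak a$. Standard monomials are nonzero in $R$. Under $(H_D)$, a monomial is standard as soon as all its divisors of degree at most $D$ are standard.

Call a monomial *normal on $[K,L]$* if its image in $A[K,L]$ is not in the span of the images of smaller monomials of the same degree. Divisors of a normal monomial are normal. A monomial that is normal on an interval is normal on every larger interval, and is standard.

The *first variable* of an interval of rank at least two is the least variable of $P$ that is nonzero on it. It is normal on that interval. The next lemma is a local form of an observation of Dotsenko [D].

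**Lemma 3.2.** *Under $(H_D)$, the first variable $v$ of $[K,L]$ satisfies $v^D=0$ on $[K,L]$.*

*Proof.* If $v^D$ were standard, all powers of $v$ would be standard, and $R$ would be infinite-dimensional. So in $R$ the monomial $v^D$ is a combination of smaller monomials of degree $D$. Each of these contains a variable smaller than $v$, and so vanishes on $[K,L]$. ∎

**Lemma 3.3.** *Let $[K_i,L_i]$ be stacked subintervals of $[K,L]$. If $m_i$ is normal on $[K_i,L_i]$ for each $i$, then $\prod m_i$ is normal on $[K,L]$.*

*Proof.* Choose a linear functional $\varphi_i$ on $A[K_i,L_i]$, supported in degree $\deg m_i$, that is $1$ on $m_i$ and $0$ on smaller monomials. By Lemma 3.1, $\bigotimes\varphi_i$ pulls back to a functional $\varphi$ on $A[K,L]$.

For a monomial $m$, the value $\varphi(m)$ is a sum of terms $\prod\varphi_i(m_i')$. The sum runs over all ways of distributing the variables of $m$, counted with multiplicity, into monomials $m_i'$. A nonzero term requires $m_i'\ge m_i$ for every $i$. So $\varphi(m)=0$ if $m<\prod m_i$. If $m=\prod m_i$, a nonzero term has $m_i'=m_i$ for every $i$, so $\varphi(m)$ is a positive integer. ∎

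### Boolean intervals

Call $M$ *$N$-Boolean* if $n\ge N$ and all sets of size at most $N+1$ are independent. Call a set *small* if it has at most $N$ elements. Small sets are then flats.

Write an element of degree one as $y=\sum c_Hh_H$, with $c_H=0$ for $|H|\le1$. If $K\subseteq L$ and $L$ is small, then $A[K,L]$ is the Chow ring of the Boolean matroid on $L\setminus K$. In that notation,
$$\rho_{K,L}(y)=\sum_{X\subseteq L\setminus K,\ |X|\ge2}\Big(\sum_{K'\subseteq K}c_{K'\cup X}\Big)h_X.\tag{4}$$
If $H$ is an inclusion-minimal small set with $c_H\ne0$, then $y=c_Hh_H$ on $H$. So by (1),
$$\nu(\emptyset,H)=|H|-1.\tag{5}$$

Assume $(H_D)$ and $N\ge2$. For $S\subseteq E$ with $|S|\ge2$, let $v(S)$ be the least variable that is nonzero on some small subset of $S$. On any interval $[K,L]$ with $L\subseteq S$ small, $v(S)$ is either zero or the first variable. By Lemma 3.2,
$$v(S)^D=0\quad\text{on every small subset of }S.\tag{6}$$

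## 4. The quadratic obstruction

**Lemma 4.1.** *Let $M$ be $N$-Boolean with $N\ge4$, and let $S\subseteq E$. Let $y$ have degree one. Suppose that $y^2=0$ on every small subset of $S$, and that $y\ne0$ on at least one. Then there is a pair $e\subseteq S$ such that $y\ne0$ on $[K,K\cup e]$ for every $K\subseteq S\setminus e$ with $|K|\le N-2$.*

*Proof.* Let $\mathcal S$ be the family of small $H\subseteq S$ with $c_H\ne0$. Call its two-element members *edges*. By (5), every member of $\mathcal S$ contains an edge. By (3),
$$y=0\text{ on }[e,L]\quad\text{whenever $e$ is an edge and $e\subseteq L\subseteq S$ with $L$ small.}\tag{7}$$

For small $Y\subseteq S$, put $z(Y)=\sum_{H\subseteq Y}c_H$. We claim that
$$z(Y)^2=\sum_{e\subseteq Y,\ |e|=2}c_e^2.\tag{8}$$
Define a functional on quadratic polynomials in the generators of $A[\emptyset,Y]$ as follows. It is $0$ on $h_e^2$ for each pair $e$, and $1$ on every other monomial. Consider a nontrivial relation $(h_F-h_H)(h_G-h_H)$ with $H=F\cup G$. If $|H|=2$, the relation is $h_H^2$. Otherwise no $h_e^2$ occurs in it, and one factor has coefficient sum zero. So the functional kills all quadratic relations, and applying it to $y^2$ gives (8).

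*Step 1: no four-element set $X\subseteq S$ is a union of members of $\mathcal S$.* We may assume that $X$ contains an edge. Put $w=z(X)$ and $d_a=w-z(X\setminus a)$ for $a\in X$. By (8),
$$d_a(2w-d_a)=\sum_{b\in X\setminus a}c_{ab}^2.\tag{9}$$
Let $e\subseteq X$ be an edge, with $X\setminus e=\{a,b\}$. By (4) and (7),
$$c_e=w-d_a-d_b.\tag{10}$$
Inclusion–exclusion in (8) then gives
$$c_{ab}^2=w^2-(w-d_a)^2-(w-d_b)^2+c_e^2=2d_ad_b.\tag{11}$$

Suppose that $X$ contains two disjoint edges. By (11), all four $d_a$ are nonzero. By (11) again, the complement in $X$ of every edge is an edge. So the graph of edges on $X$ is $k$-regular for some $k\in\{1,2,3\}$, and $c_{ab}^2=2d_ad_b$ for every edge $ab$. Equation (9) becomes
$$d_a+2\sum_{b\sim a}d_b=2w\qquad(a\in X).$$
The matrix of this system is the identity modulo $2$, so it is invertible. Hence all $d_a$ equal $d=2w/(2k+1)$. For an edge $e$ we get $c_e=(2k-3)d/2$ from (10), and also $c_e^2=2d^2$. Thus $(2k-3)^2=8$, which is impossible.

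So the edges in $X$ form a star or a triangle, and $d_ad_b=0$ whenever $X\setminus\{a,b\}$ is an edge. We claim that some isolated vertex $a$ has $d_a=0$.

- For a star, choose an edge, and a vertex $a$ outside it with $d_a=0$. This vertex has degree at most one, and (9) shows that it has degree zero.
- For a triangle, let $a$ be the fourth vertex. If $d_a\ne0$, then $d_b=0$ at the three vertices $b$ of the triangle. By (9), the three numbers $c_e^2$ then have all pairwise sums zero. So they vanish, a contradiction.

For this $a$ we have $z(Y\cup a)=z(Y)$ for every $Y\subseteq X\setminus a$. For $|Y|=3$ this says $d_a=0$. For an edge $Y$ it follows from (10). In all other cases both sides vanish by (8). By Möbius inversion, $c_H=0$ whenever $a\in H\subseteq X$. This completes Step 1.

*Step 2: all members of $\mathcal S$ lie in one set $T$ with $|T|\le3$.* By Step 1, any two edges meet. Form a union by starting with one edge, adding the other edges one at a time, and then adding the three-element members of $\mathcal S$ one at a time. Each addition contributes at most one new element, and by Step 1 the union never has size four. So the final union $T$ has at most three elements. By Step 1, $\mathcal S$ has no member of size four.

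Suppose that $H$ is minimal among the members of $\mathcal S$ of size at least five, and let $e\subseteq H$ be an edge. The set $H\setminus e$ is not contained in $T$, so no proper subset of $H$ containing it belongs to $\mathcal S$. By (4), the coefficient of $h_{H\setminus e}$ in $\rho_{e,H}(y)$ is $c_H\ne0$. This contradicts (7).

*Step 3: choosing the pair.* If $|T|=2$, take $e=T$. Suppose that $|T|=3$. For a pair $e\subseteq T$, the coefficient of $y$ on $[K,K\cup e]$ is $c_e$ or $c_e+c_T$. If no pair works, then $c_e\in\{0,-c_T\}$ for all three pairs, and $c_T\ne0$ because an edge exists. If there are $j$ edges, then (8) for $T$ gives $(1-j)^2=j$. This has no integer solution. ∎

**Proposition 4.2.** *Let $M$ be $N$-Boolean with $N\ge4$, and assume $(H_2)$. There is a monomial of degree $\lfloor(n+N)/2\rfloor-2$ whose divisors of degree at most two are all normal on $[\emptyset,E]$.*

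*Proof.* Put $s=\lfloor(n-N+2)/2\rfloor$ and $S_1=E$. For $i=1,\dots,s$, let $v_i=v(S_i)$. By (6), Lemma 4.1 applies to $v_i$ and $S_i$. Let $e_i$ be the pair it provides, and put $S_{i+1}=S_i\setminus e_i$. Then $v_i$ is the first variable of $[K,K\cup e_i]$ for every $K\subseteq S_{i+1}$ with $|K|\le N-2$.

Choose $Z\subseteq S_{s+1}$ with $|Z|=N-2$. Since $A[\emptyset,Z]$ is nonzero in degree $N-3$, some monomial $u$ of that degree is normal on $Z$. The monomial $uv_1\cdots v_s$ has the stated degree. Its quadratic divisors are of three kinds.

- A divisor of $u$ is normal.
- For $i<j$, the monomial $v_iv_j$ is normal by Lemma 3.3, applied to $[\emptyset,e_j]$ and $[e_j,e_j\cup e_i]$.
- The product of $v_i$ and a variable dividing $u$ is normal by Lemma 3.3, applied to $[\emptyset,Z]$ and $[Z,Z\cup e_i]$.

Its linear divisors divide these, so they are normal too. ∎

**Proof of Theorem A.** The matroid is $(g-2)$-Boolean. Let $R$ be $A(M)$ or $A^+(M)$, and suppose that $R$ is G-quadratic. Proposition 4.2 gives a standard monomial of degree $\lfloor(n+g)/2\rfloor-3$. Under the respective hypotheses, this degree is at least $r$ or at least $r+1$. But $R$ vanishes in that degree. ∎

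**Proof of Theorem B.** We use two results of Pendavingh and van der Pol. Asymptotically almost all matroids on $n$ elements satisfy $|r-n/2|<\sqrt n$ [PP1], and have girth $\Omega(\log n)$ [PP2]. So let $n$ be large, and let $M$ satisfy this rank bound and have girth at least $25$.

Put $f=\lceil2\sqrt n\rceil+3$. Fix a basis $B$, and choose an $f$-element subset $F\subseteq B$ uniformly at random.

Any circuit $C$ with $|C\setminus F|\le5$ lies in $B\cup Y$ for some five-element set $Y\subseteq E\setminus B$. The circuits of $M|(B\cup Y)$ are the complements of the hyperplanes of its dual, which has rank five. So there are at most $n^4$ of them for each $Y$, and at most $n^9$ in all.

For each such circuit $C$, fix $25$ of its elements. If $|C\setminus F|\le5$, then at least $20$ of these lie in $F$. This has probability at most
$$\binom{25}{5}(f/r)^{20}=O(n^{-10}).$$
Hence we can choose $F$ so that every circuit $C$ has $|C\setminus F|\ge6$. Then $F$ is a flat of rank $f$, and $M/F$ is $4$-Boolean.

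Suppose that $R=A(M)$ or $R=A^+(M)$ is G-quadratic. Apply Proposition 4.2 to the surjection $R\to A[F,E]$. It gives a monomial $m$ of degree $\lfloor(n-f)/2\rfloor$ whose divisors of degree at most two are normal on $[F,E]$. Choose a monomial $u$ of degree $f-1$ that is normal on $[\emptyset,F]$.

By Lemma 3.3, all divisors of $um$ of degree at most two are standard. So $um$ is standard. But
$$\deg(um)\ge\frac{n+f-3}{2}\ge\frac n2+\sqrt n>r,$$
a contradiction. ∎

## 5. A linear lower bound

Fix $D\ge2$, put $N=3D-2$, and let $M$ be $N$-Boolean. We replace the explicit analysis of Lemma 4.1 by Ramsey's theorem. We first need two lower bounds for $\nu$.

**Lemma 5.1.** *Let $y$ have degree one, and let $K\subseteq L$ with $L$ small.*

1. *There is a set $W$ with $K\subseteq W\subseteq L$ such that $y=0$ on $[K,W]$ and $|L\setminus W|\le2\nu(W,L)$.*
2. *Suppose that $L\setminus K=\{a\}\sqcup X$, and that $y=\sum_{b\in X}\lambda_bh_{ab}$ on $[K,L]$ with all $\lambda_b\neq0$. Then $\nu(K,L)=|X|$.*

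*Proof.* (1) If $y=0$ on $[K,L]$, take $W=L$. Otherwise choose $L_1\supseteq K$ maximal such that $y\ne0$ on $[L_1,L]$. Put $X=L\setminus L_1$, so that $|X|\ge2$, and write $\rho_{L_1,L}(y)=\sum\lambda_Hh_H$.

By maximality and (4), $\lambda_H+\lambda_{H\cup b}=0$ whenever $|H|\ge2$ and $b\in X\setminus H$. So $\rho_{L_1,L}(y)$ is a nonzero multiple of
$$\sum_{\emptyset\ne H\subseteq X}(-1)^{|H|}h_H=\sum_{\emptyset\ne Y\subseteq X}x_Y=\sum_{\emptyset\ne Y\subseteq X\setminus i}x_Y,$$
where $i\in X$ is arbitrary. After eliminating $x_X$, the defining presentation of the Boolean Chow ring is invariant under $x_Y\mapsto x_{X\setminus Y}$. This automorphism sends the displayed element to $-x_X=h_X$. Therefore $\nu(L_1,L)=|X|-1\ge|X|/2$. Now apply induction to $[K,L_1]$ and use (3).

(2) Assume $X\neq\emptyset$, and put $H=X\cup a$. Since $h_{ab}^2=0$, it suffices to show that $\prod_{b\in X}h_{ab}=h_H^{|X|}$. This is clear for $|X|=1$. For $|X|\ge2$ and $b\in X$, the relations (2) give
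$$(h_{H\setminus b}-h_H)h_{ab}=0,\qquad h_H^{|X|-1}(h_{ab}-h_H)=0.$$
By induction, the product equals $h_{H\setminus b}^{|X|-1}h_{ab}=h_H^{|X|-1}h_{ab}=h_H^{|X|}$. ∎

**Lemma 5.2.** *Let $S\subseteq E$ be sufficiently large in terms of $D$. Let $y$ have degree one. Suppose that $y^D=0$ on every small subset of $S$, and that $y\neq0$ on at least one. Then on some $N$-element subset of $S$ we have $y=c_Gh_G$, with $c_G\ne0$ and $2\le|G|\le D$.*

*Proof.* Choose an inclusion-minimal small set $G\subseteq S$ with $c_G\ne0$. By (5), $|G|\le D$. By Ramsey's theorem there is an $N$-element set $S'\subseteq S\setminus G$ with the following property. For $G'\subseteq G$ and $X\subseteq S'$ with $G'\cup X$ small, whether $c_{G'\cup X}$ vanishes depends only on $G'$ and $|X|$.

It suffices to show that all these coefficients vanish when $X\ne\emptyset$. Suppose not. Choose $G'$ inclusion-minimal such that $c_{G'\cup X}\ne0$ for some nonempty $X$, and let $k$ be the least size of such an $X$.

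Choose $Y\subseteq S'$ with $|G'\cup Y|=N$. Lemma 5.1(1), applied to $[G',G'\cup Y]$, gives a set $W=G'\cup Y'$. Put $\nu=\nu(\emptyset,W)$. By (3),
$$N-|W|\le2\nu(W,G'\cup Y)\le2(D-1-\nu).$$
Since $N=3D-2$, this says
$$|W|\ge D+2\nu.\tag{12}$$
Also $y=0$ on $[G',W]$. By (4) and the minimality of $G'$, this means
$$c_{G'\cup X}=0\qquad(X\subseteq Y',\ |X|\ge2).\tag{13}$$
We contradict (12) in each of three cases.

*Case $k=1$.* Then $G'\ne\emptyset$; choose $a\in G'$. By (4), (13) and the minimality of $G'$, we have $y=\sum_{b\in Y'}c_{G'\cup b}\,h_{ab}$ on $[G'\setminus a,W]$. All these coefficients are nonzero, so Lemma 5.1(2) and (3) give $|Y'|\le\nu$. Moreover $|G'|\le D-1+\nu$, because either $G'\subsetneq G$, or $G'=G$ and $\nu\ge1$. Hence $|W|\le D-1+2\nu$.

*Case $k\ge2$ and $G'\ne G$.* By (13), $|Y'|\le k-1$. For a $k$-element set $X\subseteq S'$, the set $G'\cup X$ is inclusion-minimal with nonzero coefficient. By (5), $|G'|+k\le D$. Hence $|W|\le D-1$.

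*Case $k\ge2$ and $G'=G$.* Again $|Y'|\le k-1$. For a $k$-element set $X\subseteq S'$, the element $y$ is a nonzero multiple of $h_X$ on $[G,G\cup X]$, so $k\le D$. Also $\nu\ge|G|-1\ge|G|/2$. Hence $|W|\le2\nu+D-1$. ∎

**Proposition 5.3.** *Fix $D\ge2$ and $s\ge1$. If $M$ is $(3D-2)$-Boolean, $n$ is sufficiently large in terms of $D$ and $s$, and $(H_D)$ holds, then $R_s\ne0$.*

*Proof.* Colour each $N$-element set $L\subseteq E$ as follows. If the first variable of $[\emptyset,L]$ is, on $L$, a multiple of a single $h_G$, record the set of positions that $G$ occupies in the ordered set $L$. Otherwise use one extra colour.

By Ramsey's theorem there is a monochromatic set $S$ with $|S|>N+2s$ that is large enough for Lemma 5.2. By (6), that lemma applies to $v(S)$. So the colour of $S$ is a set of positions $\Pi\subseteq\{1,\dots,N\}$ with $2\le|\Pi|\le D<N$.

Let $S'\subseteq S$ with $|S'|>N$. Let $H\subseteq S'$ be any small set such that $h_H$ has nonzero coefficient in $v(S')$; there is at least one. For every $N$-element set $L$ with $H\subseteq L\subseteq S'$, the first variable of $[\emptyset,L]$ is $v(S')$. So $H$ occupies the positions $\Pi$ in every such $L$.

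No element of $H$ lies between two elements $a,b$ of $S'\setminus H$. Otherwise we could choose such an $L$ containing $a$ but not $b$, and exchanging $a$ for $b$ would change the positions of $H$. Thus $H$ consists of the $p$ smallest and the $q$ largest elements of $S'$, where
$$\Pi=\{1,\dots,p\}\cup\{N-q+1,\dots,N\}.$$
Since $|\Pi|<N$, the numbers $p$ and $q$ are determined by $\Pi$. So $H$ is unique, and we denote it by $G(S')$.

Choose $0\le p'\le p$ and $0\le q'\le q$ with $p'+q'=p+q-2$. Let $C$ consist of the $p'$ smallest and the $q'$ largest elements of $S$, so that $|C|\le D-2$. Starting from $S_1=S$, define for $1\le i\le s$
$$v_i=v(S_i),\qquad e_i=G(S_i)\setminus C,\qquad S_{i+1}=S_i\setminus e_i.$$
Inductively $C\subseteq G(S_i)$, and the $e_i$ are disjoint pairs.

Take indices $i_1>\dots>i_t$ with $t\le D$. Put $K_0=C$ and $K_j=K_{j-1}\cup e_{i_j}$. Then $K_j\subseteq S_{i_j}$ and
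$$|K_j|\le(D-2)+2D=N.$$
On $K_j$, the variable $v_{i_j}$ is a nonzero multiple of $h_{C\cup e_{i_j}}$. By (4) it is nonzero on $[K_{j-1},K_j]$, so it is the first variable of that interval. By Lemma 3.3, $v_{i_1}\cdots v_{i_t}$ is standard.

Thus every divisor of $v_1\cdots v_s$ of degree at most $D$ is standard. So $v_1\cdots v_s$ is standard, and $R_s\ne0$. ∎

**Proof of Theorem C(2).** Put $D=\lfloor(r+1)/3\rfloor\ge2$. Then $3D-2\le r-1$, so $U_{r,n}$ is $(3D-2)$-Boolean. Let $R$ be $A(U_{r,n})$ or $A^+(U_{r,n})$, with $n$ large. If $\delta(R)\le D$, Proposition 5.3 gives $R_{r+1}\ne0$, which is false. Hence $\delta(R)\ge D+1=\lceil(r+2)/3\rceil$. ∎
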